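\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ques}{Questions}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Lengths and areas for configurations of shortest geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neumann-Coto proved that every minimal configuration of curves in a closed
surface consists of shortest geodesics for some Riemannian metric. We show that
this metric can have almost the same marked length spectrum as any given metric
$h$, and at the same time area less than $\frac\pi2\area(h)+\varepsilon$ or,
alternatively, any given conformal class. For orientable surfaces we determine
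all the possible lengths of the curves, and we answer his two questions about
configurations whose arcs all have the same length.
\end{abstract}

A closed curve in a Riemannian surface is a \emph{shortest geodesic} if it
minimizes length in its free homotopy class. By work of Freedman, Hass and Scott
\cite{FHS} and of Hass and Rubinstein \cite{HR}, such curves cross as few times
as possible, apart from multiple covers. Neumann-Coto \cite{NC}, taking up a
question of Shepard, proved the converse: every configuration with minimal
intersections is made of shortest geodesics for some metric, and the length of
each curve can be made equal to its number of intersections. His metric is made
very large away from the curves, and comes with no control of its area, its
conformal class or the lengths of other curves. Some kinds of control are
impossible: the examples of Hass and Scott \cite{HS}, generalized by Phillips
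\cite{P}, show that one cannot ask for negative curvature.

Here we prove that a configuration imposes no restriction on the conformal class
and almost none on the marked length spectrum, and that the area needed to
realize it is bounded independently of the configuration. Starting from any
metric, we realize the configuration while changing all minimal lengths by an
arbitrarily small proportion and multiplying the area by at most
$\frac\pi2+\varepsilon$. In an orientable surface the lengths of the given curves
need not change at all, and for the lengths prescribed in \cite{NC} we obtain an
area bound with the best possible constant.

The proof builds on the theorem of \cite{NC} and on its measuring curves. It also
uses the known principle that lengths can be approximated by intersection
numbers. Mart\'inez-Granado and Thurston \cite{MT} showed that in an orientable
surface of genus at least 2 every length spectrum is dual to a geodesic current.
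Approximations that also keep track of the area are due to Cossarini \cite{C} and
to Cossarini and Sabourau \cite{CS}. We need to go in the opposite direction,
from intersection numbers to smooth metrics with prescribed geodesics.

In the second part we answer, for orientable surfaces, two questions of
\cite[Section 1]{NC}. Every minimal configuration in general position is
contained in a configuration of shortest geodesics whose arcs all have length 1.
On the other hand, adding curves may be necessary even when the configuration has
only one curve.

\section{Lengths and areas.}

Let $S$ be a closed connected surface other than the sphere. Metrics are smooth,
homotopies are free, and curves are unoriented unless we say otherwise. Call an
essential curve \emph{admissible} if it is not homotopic to a proper power of a
two-sided curve, and \emph{primitive} if it is not homotopic to any proper power.
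As in \cite{NC}, a \emph{minimal configuration} is a finite collection
$C=\{c_i\}$ of transverse and self-transverse admissible curves with the least
numbers of intersections and self-intersections allowed by their homotopy
classes. Multiple points are allowed, intersections are counted in the source,
and configurations are taken up to ambient topological isotopy.

A metric \emph{realizes} $C$ if the $c_i$ are shortest geodesics. It realizes $C$
\emph{exactly} if, in addition, their classes contain no other shortest
geodesics. We write $l_g(a)$ for the least $g$-length of a curve homotopic to
$a$.

\begin{thm}\label{main}
Let $C$ be a minimal configuration in $S$, let $h$ be any Riemannian metric on
$S$ and let $\varepsilon>0$. There is a Riemannian metric $g$ that realizes $C$
exactly and has the following properties.
\begin{itemize}
\item[\rm(a)] $(1-\varepsilon)\,l_h(a)\le l_g(a)\le(1+\varepsilon)\,l_h(a)$ for
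every closed curve $a$.
\item[\rm(b)] If all the $c_i$ are primitive, as they are when $S$ is orientable,
then $l_g(c_i)=l_h(c_i)$ for all $i$.
\item[\rm(c)] $\area(g)<\frac\pi2\area(h)+\varepsilon$.
\end{itemize}
Instead of {\rm(c)}, one can require $g$ to lie in any given conformal class.
\end{thm}

\begin{rem}
Some hypothesis is needed in (b). If $C$ has two curves in a one-sided class
$\alpha$ and one in the class $\alpha^2$, then rounding a corner gives
$l_g(\alpha^2)<2l_g(\alpha)$, which fails for hyperbolic metrics. As for (c), if
$h$ has negative curvature then (a) forces
$\area(g)\ge(1-\varepsilon)^2\area(h)$ by the main theorem of \cite{CS}.
\end{rem}

Let $I(a,b)$ be the least number of intersections between a curve homotopic to
$a$ and a second curve homotopic to $b$. A \emph{measuring collection} is a
finite sum $\mu=\sum t_ja_j$ of essential curves with weights $t_j>0$, and we
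extend $I$ bilinearly. If $b$ is two-sided then $I(b^k,a)=kI(b,a)$, because a
curve homotopic to $b^k$ lifts to an annulus and splits there into simple loops,
at least $k$ of them essential. So we may always take the $a_j$ to be admissible.

We use the following known results.

\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{NC} Every minimal configuration is realized by some
metric. If every curve has intersections, the length of each curve can be made
equal to the number of intersections along it.
\item[(B)] \cite[Corollary 1.5, and the parallel copies in Section 1]{NC} A
minimal configuration can be extended to a minimal configuration by adding new
curves in any given admissible classes. If an admissible curve $a$ in general
position has minimal self-intersection, with $d$ double points, then $I(a,a)$ is
$2d$ if $a$ is two-sided and $2d+1$ if $a$ is one-sided.
\item[(C)] \cite{GS} The edges of an Eulerian graph $G$ embedded in $S$ can be
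partitioned into closed curves $a_j$ so that, for every closed curve $a$, the sum
$\sum_jI(a_j,a)$ is the least number of intersections of $G$ with a curve
homotopic to $a$ that avoids the vertices.
\end{itemize}

The intersection points cut a transverse collection of essential curves
$\{c_i\}$ into \emph{arcs}. A \emph{polygonal curve} is a closed path of arcs
without backtracking; if it has no corners, it covers some $c_j$. A choice $w$ of
positive weights for the arcs is \emph{strict} if homotopic $c_i$ have the same
total weight and every other polygonal curve homotopic to them has larger weight.
Only finitely many polygonal curves have weight below a given bound. So
strictness is preserved by small changes of $w$ that keep the weights of
homotopic $c_i$ equal.

The first lemma is a conformal version of the blowing up argument of \cite{NC},
which is attributed there to Bonahon.

\begin{lem}\label{canyon}
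If $w$ is strict, then every conformal class contains a metric that realizes
$\{c_i\}$ exactly and gives the arcs the lengths $w$.
\end{lem}

\begin{proof}
Let $g_0$ be a metric in the class. After an isotopy, the branches at each
intersection point are straight lines in an isothermal coordinate $z$. Put
$\Gamma=\bigcup c_i$. Choose a parameter $s_i$ on $c_i$ that gives the arcs the
lengths $w$ and has $|ds_i|=|dz|$ very near the intersection points. Let
$N_i\to S$ be an immersed tubular neighborhood of $c_i$ whose fibers are
orthogonal to $c_i$, and straight near the intersection points. Pull $ds_i$ back
to a closed form $\omega_i$ on $N_i$.

If the $N_i$ are thin, they overlap only where all the $\omega_i$ are unit
covectors for $|dz|$. So there is a smooth function $\rho>0$ on $S$ with
$\rho=|\omega_i|_{g_0}$ on each $N_i$. Take a smooth $\varphi\ge0$ that vanishes
precisely on $\Gamma$, and let
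\[
g_k=(\rho+k\varphi)^2g_0,\qquad k\ge1 .
\]
The arcs have $g_k$-lengths $w$. By integrating $\omega_j$ we see that a closed
curve going $r\ge1$ times around $N_j$ has length at least $rw(c_j)$, with
equality only for the $r$-fold cover of $c_j$. Since $w$ is strict, it is enough
to show that for large $k$ every shortest $g_k$-geodesic homotopic to $c_i$ lifts
to some $N_j$.

Suppose that $\gamma_k$ are counterexamples, with $k\to\infty$. Their lengths are
at most $w(c_i)$, so a subsequence converges uniformly to a curve $\gamma$
homotopic to $c_i$, of $\rho^2g_0$-length at most $w(c_i)$. The curve $\gamma$
lies in $\Gamma$, since otherwise the lengths of the $\gamma_k$ would tend to
infinity. Removing its backtracking gives a polygonal curve, whose weight is at
least $w(c_i)$. Hence there was no backtracking, and by strictness $\gamma$ is a
monotone parametrization of some $c_j$. Then $\gamma_k$ lifts to $N_j$ for large
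$k$, a contradiction.
\end{proof}

The next lemma is the main step. It lets a measuring collection supply almost all
the length and area, while a small multiple of a fixed metric keeps the curves in
place.

\begin{lem}\label{mix}
Suppose that $g_1$ realizes the minimal configuration $C$ exactly, and let $\mu$
be a measuring collection. There are metrics $g_\eta$, $0<\eta<1$, that realize
$C$ exactly and have the following properties.
\begin{itemize}
\item[\rm(a)] $l_{g_\eta}(c_i)=(1-\eta)I(\mu,c_i)+\eta\,l_{g_1}(c_i)$.
\item[\rm(b)] If $I(\mu,a)>0$ for all essential $a$, then
$l_{g_\eta}(a)/I(\mu,a)\to1$ as $\eta\to0$, uniformly in $a$.
\item[\rm(c)] $\area(g_\eta)\to I(\mu,\mu)$ as $\eta\to0$.
\end{itemize}
Instead of {\rm(c)}, one can require every $g_\eta$ to be conformal to $g_1$.
\end{lem}

\begin{proof}
Write $|\cdot|$ for the norm of $g_1$ and $\Gamma=\bigcup c_i$. Use (B) to add
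the curves $a_j$ of $\mu$ to $C$. Perturb them so that they are in general
position, avoid the intersection points of $C$, have no double points on
$\Gamma$, and cross $\Gamma$ along orthogonal geodesic segments.

Thicken each $a_j$ to a thin immersed band with a transverse coordinate $x$,
defined up to sign. Near a crossing with $\Gamma$ take $x$ to be the arclength
coordinate of the nearest point of $\Gamma$. Then, along $\Gamma$, we have
$|dx|=1$ and $|dx(v)|=|v|$ for $v$ tangent to $\Gamma$. Put $\omega_j=f_j(x)\,dx$,
where $f_j\ge0$ is smooth and even, vanishes near $0$ and near the edges of the
band, and has integral $t_j$.

A one-sided band needs a second form, to stop curves from running along its core
at no cost. Choose a short rectangle of the band, away from $\Gamma$ and from the
double points, with coordinates $(x,y)$. Let $e(y)\ge0$ be a bump function with
integral 1, and put
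\[
\beta_j=\kappa_j(x)e(y)\,dy,\qquad
\kappa_j(x)=\int_{|u|>|x|}f_j(u)\,du .
\]
Let $F(v)=\sum|\theta(v)|$, where $\theta$ runs over the forms $\omega_j$ and
$\beta_j$ on all the sheets of bands through the base point of $v$. We claim that
every piecewise smooth closed curve $a$ satisfies
\begin{equation}\label{crofton}
\int_aF\ \ge\ I(\mu,a),\qquad\text{with equality for }a=c_i .
\end{equation}
If $a_j$ is two-sided, the coarea formula says that $\int_a|\omega_j|$ is the
integral against $f_j(x)\,dx$ of the number of intersections of $a$ with the
level curve $x$. This is at least $t_jI(a_j,a)$. If $a_j$ is one-sided, consider
the curve that leaves $(x,y)$, follows a level curve once around the band to
$(-x,y)$, and returns at height $y$. It is homotopic to $a_j$, and the integral
against $f_j(x)e(y)\,dx\,dy$ of its number of intersections with $a$ is
$\int_a(|\omega_j|+|\beta_j|)$. This proves the inequality. Equality holds for
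$c_i$ because it crosses the band of $a_j$ exactly $I(a_j,c_i)$ times, each at
cost $t_j$.

We will construct $g_\eta$ so that
\begin{equation}\label{dom}
|v|_{g_\eta}\ \ge\ (1-\eta)F(v)+\eta|v|,\qquad
\text{with equality for $v$ tangent to }\Gamma .
\end{equation}
Since $g_1$ realizes $C$ exactly, (\ref{crofton}) and (\ref{dom}) imply that
$g_\eta$ does too. They also give (a) and the lower bound
$l_{g_\eta}(a)\ge(1-\eta)I(\mu,a)$.

\emph{The conformal metrics.} The function $\sigma=\sum|\theta|$ is smooth, and
$F(v)\le\sigma|v|$ with equality for $v$ tangent to $\Gamma$. So
$g_\eta=((1-\eta)\sigma+\eta)^2g_1$ satisfies (\ref{dom}). It converges uniformly
to $\sigma^2g_1$ as $\eta\to0$.

\emph{The metrics of small area.} At most two of the forms $\theta$ are nonzero
at any point, and two are nonzero only in small disjoint rectangles that miss
$\Gamma$. Let $\chi\ge0$ be a smooth function equal to 1 on these rectangles and
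supported very near them. The quadratic form
\[
Q=(1+\chi)\sum\theta^2
\]
satisfies $Q\ge F^2$. Its area element is $2|\theta\wedge\theta'|$ on the
rectangles and zero elsewhere. A crossing of $a_j$ with $a_k$ contributes
$2t_jt_k$ to the area, and a one-sided $a_j$ contributes a further
$2\int f_j\kappa_j=t_j^2$. By (B) the total is $I(\mu,\mu)$.

The metric $g'=(1-\eta)Q+\eta g_1$ satisfies the inequality in (\ref{dom}), by
convexity. In a neighborhood of $\Gamma$ we have $F=f|dx|$ and $Q=f^2dx^2$, where
$f=f_j(x)$ in the band of $a_j$ and $f=0$ outside the bands. There we define
\[
g''=\big((1-\eta)f+\eta\big)\big((1-\eta)f\,dx^2+\eta g_1\big).
\]
By Cauchy--Schwarz $g''$ also satisfies the inequality in (\ref{dom}), with
equality when $f=0$ or $|dx(v)|=|v|$. Let $g_\eta=\psi g''+(1-\psi)g'$, where
$\psi$ is a fixed cutoff function supported in this neighborhood and equal to 1
on $\Gamma$. Then (\ref{dom}) holds, and $g_\eta\to Q$ uniformly as $\eta\to0$.
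This gives (c).

It remains to prove the upper bound in (b). The hypothesis implies that the
complementary regions of $\bigcup a_j$ are discs. Draw the dual graph with its
vertices outside the bands, and with each edge crossing one band along a gradient
line of $x$, away from the support of $\chi$. In both constructions the length of
an edge dual to $a_j$ tends to $t_j$. By (B), each admissible curve $a$ is
homotopic to an edge path that crosses each $a_j$ exactly $I(a_j,a)$ times.
Taking powers, the same holds for every essential curve. There are finitely many
edges, so (b) follows.
\end{proof}

For orientable surfaces, the approximation in the following lemma, together with
its straightening by means of (C), appears in \cite{CS}, following \cite{C}. We
include a short proof that works for all closed surfaces.

\begin{lem}\label{approx}
For every metric $h$ and $\varepsilon>0$ there is a measuring collection $\mu$
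such that $I(\mu,\mu)<\frac\pi2\area(h)+\varepsilon$ and
$(1-\varepsilon)l_h(a)\le I(\mu,a)\le(1+\varepsilon)l_h(a)$ for all $a$.
\end{lem}

\begin{proof}
Embed $(S,h)$ isometrically in a Euclidean space \cite{N}. The restriction of a
random unit linear function to a tangent plane has a uniformly distributed
direction and an independent norm, whose law does not depend on the plane.
Rescale the functions so that this norm has mean $\frac\pi2$. Since $|\cos|$ and
$|\sin|$ have mean $\frac2\pi$, the mean of $|df(v)|$ is $|v|_h$, and for two
independent functions the mean of $|df\wedge df'|$ is $\frac\pi2$ times the area
element. Approximating the means by finite sums gives, for any small $\delta>0$,
functions $f_1,\dots,f_k$ with
\[
1-\delta<\sum_j|df_j(v)|<1+\delta\ \text{ for unit }v,\qquad
\sum_{j,j'}\int_S|df_j\wedge df_{j'}|<\tfrac\pi2\area(h)+\delta .
\]
Choose $r$ less than $\delta$ times the injectivity radius, and so small that
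$\sum_j|f_j(p)-f_j(q)|>(1-2\delta)r$ whenever $d(p,q)=r$. Take a finite
$\delta r$-dense set, and join by a geodesic segment each pair of its points at
distance at most $3r$. Every essential curve $a$ is homotopic to a path of these
segments of length at most $(1+2\delta)l_h(a)$. Perturb the $f_j$, keeping the
inequalities above, so that they have finitely many critical points along each
segment.

For $t>0$ and $u\in[0,1]^k$ let $G$ be the union of the sets
$f_j^{-1}\big(t(\mathbb Z+u_j)\big)$. For almost every $u$ it is a union of
closed curves, in general position with respect to each other and to the
segments. Let $V$ be its number of double points. By the area formula the mean of
$2t^2V$ over $u$ is $\sum_{j,j'}\int|df_j\wedge df_{j'}|$, so we can choose $u$
with $2t^2V<\frac\pi2\area(h)+\delta$. Apply (C) to $G$, discard the inessential
curves, and let $\mu=t\sum a_j$.

For small $t$, a segment of length $L$ crosses $G$ at most $(1+2\delta)L/t$
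times. Hence $I(\mu,a)\le(1+2\delta)^2l_h(a)$. Conversely, take an essential
curve $a$ that avoids the vertices of $G$, and cut it each time it first gets to
distance $r$ from the previous cut. This gives at least
$l_h(a)/r-1\ge(1-\delta)l_h(a)/r$ complete pieces, and each crosses $G$ at least
$(1-2\delta)r/t-k$ times. Hence $I(\mu,a)\ge(1-\delta)(1-3\delta)l_h(a)$ for
small $t$.

Finally, the $a_j$ can be perturbed to have at most $V$ double points in all. So
$I(\mu,\mu)\le t^2(2V+n)$, where $n$ is the number of one-sided $a_j$. Each of
these has odd intersection with a fixed curve $b$ dual to the first
Stiefel--Whitney class. Thus $t^2n\le tI(\mu,b)$, which tends to $0$ with $t$.
\end{proof}

We can now say which lengths are possible. Let $\alpha_1,\dots,\alpha_q$ be the
distinct classes represented in $C$. The \emph{vector} of a metric $g$ is
$(l_g(\alpha_1),\dots,l_g(\alpha_q))$, and that of a measuring collection $\mu$
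is $(I(\mu,\alpha_1),\dots,I(\mu,\alpha_q))$. The vectors of all measuring
collections form a convex cone in $\mathbb R^q$. Let $\mathcal K$ be its
interior, which depends only on the classes $\alpha_1,\dots,\alpha_q$.

\begin{pro}\label{cone}
In each conformal class, the set of vectors of the metrics that realize $C$
exactly is $\mathcal K$, which is not empty. If the $c_i$ are primitive, then
$\mathcal K$ is also the set of vectors of all Riemannian metrics on $S$.
\end{pro}

\begin{proof}
Give the arcs their lengths in a metric provided by (A). A polygonal curve
homotopic to $c_i$ is at least as long as $c_i$, and is longer if it has a
corner. Add a small $\delta>0$ to the weight of one arc of each curve. Curves
with corners remain longer, while an $r$-fold cover gains $r\delta$. So the new
weights are strict, and Lemma \ref{canyon} gives an exact realization $g_1$ in
the conformal class. Let $l_1$ be its vector.

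If $l\in\mathcal K$ and $\eta$ is small, then $(l-\eta l_1)/(1-\eta)$ is the
vector of a measuring collection. By Lemma \ref{mix}, $l$ is the vector of an
exact realization conformal to $g_1$.

Conversely, the lengths of the arcs in an exact realization are strict weights.
Perturbing them and using Lemma \ref{canyon}, we see that all nearby vectors are
vectors of metrics. By Lemma \ref{approx} these lie in the closure of the cone. A
convex set and its closure have the same interior, so the vector of the
realization is in $\mathcal K$.

Now suppose that the classes are primitive, and let $h$ be any metric. Choose one
shortest $h$-geodesic in each class. These curves are transverse and the lengths
of their arcs are strict weights, so the same argument puts the vector of $h$ in
$\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (b) is not required, take $\mu$ from Lemma \ref{approx} and $g_1$ from
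Proposition \ref{cone}, and apply Lemma \ref{mix} with $\eta$ small.

Suppose that the $c_i$ are primitive, so that the vector $l$ of $h$ lies in
$\mathcal K$. Fix measuring collections $\nu_0,\dots,\nu_q$ whose vectors span a
simplex with $l$ in its interior. By (\ref{crofton}) there is a constant $M$ with
$I(\nu_r,a)\le Ml_h(a)$ for all $r$ and $a$. Given a small $\delta>0$, take
$\mu_0$ from Lemma \ref{approx}, with error less than $\delta$ and with vector
$l_0$ so close to $l$ that $(l-(1-\delta)l_0)/\delta$ lies in the simplex. This
point is the vector of a convex combination $\nu$ of the $\nu_r$. So
\[
\mu=(1-\delta)\mu_0+\delta\nu
\]
has vector exactly $l$. Moreover $I(\mu,a)=(1+O(\delta))l_h(a)$ uniformly in $a$.
Since $I(\mu_0,\nu)$ and $I(\nu,\nu)$ are bounded, we also have
$I(\mu,\mu)\le\frac\pi2\area(h)+O(\delta)$. By Proposition \ref{cone} there is an
exact realization $g_1$ with vector $l$, in any conformal class. Apply Lemma
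\ref{mix} to $g_1$ and $\mu$, with $\eta$ small.
\end{proof}

For the lengths considered in \cite{NC} the method gives a sharp bound.

\begin{cor}\label{sharp}
Let $C$ be a minimal configuration in an orientable surface, in which every curve
has intersections. For every $\varepsilon>0$ there is a metric $g$ that realizes
$C$ exactly, makes the length of each curve equal to the number of intersections
along it, and satisfies
\[
\area(g)<\sum_il_g(c_i)+\varepsilon .
\]
The statement is false, already for the torus, if the sum is multiplied by a
constant less than 1.
\end{cor}

\begin{proof}
Let $\mu=\sum c_i$. The required lengths form the vector of $\mu$, and their sum
over the curves is $I(\mu,\mu)$. By (A) and Proposition \ref{cone} there is an
exact realization $g_1$ with this vector. Apply Lemma \ref{mix}.

In the torus take $n$ straight curves in each of the classes $(1,0)$ and $(0,1)$,
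and one in each of the classes $(1,\pm1)$. Their lengths must be $n+2$ and $2n+2$
respectively, with sum $2n^2+8n+4$. It is classical that on the torus $l_g$ is
the restriction of a norm on $\mathbb R^2$. For $x\ge y\ge0$ the triangle
inequality gives
\[
l_g(x,y)\ge(2n+2)x-(n+2)(x-y)\ge n(x+y),
\]
and in the same way $l_g(x,y)\ge n(|x|+|y|)$ everywhere. Now we use Loewner's
argument. Let $g'$ be the flat metric conformal to $g$ with the same area.
Averaging over parallel closed geodesics and using Cauchy--Schwarz gives
$l_{g'}\ge l_g$. So the unit ellipse of $g'$ lies in the square
$|x|+|y|\le1/n$, and has Euclidean area at most $\pi/(2n^2)$. Therefore
$\area(g)=\area(g')\ge2n^2$.
\end{proof}

\section{Arcs of equal length.}

From now on $S$ is orientable, and configurations are in general position, that
is, they have only double points. Neumann-Coto \cite[Section 1]{NC} asked whether
every such minimal configuration is part of a configuration of shortest geodesics
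with arcs of equal length. He also asked whether the arcs of a single curve can
always be given equal lengths without adding other curves.

\begin{thm}\label{unit}
Every minimal configuration in general position in a closed orientable surface is
contained in a configuration of shortest geodesics, also in general position,
whose arcs all have length 1. The metric can be chosen in any conformal class.
\end{thm}

\begin{thm}\label{example}
Every closed orientable surface of genus at least 2 contains a primitive curve,
in general position and with minimal self-intersection, that is not a shortest
geodesic for any metric in which its arcs have equal lengths.
\end{thm}

We call the lifts of the curves to the universal cover \emph{lines}. A \emph{gap}
is a path that joins two disjoint lines and meets no line in between. In the
terminology of \cite{NC}, a curve has a close neighbor on a given side if a gap
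leaves one of its lifts on that side. We use two more known results.

\begin{itemize}
\item[(D)] \cite{FHS} A transverse collection of essential curves is a minimal
configuration if and only if its lines are embedded and any two cross at most
once.
\item[(E)] \cite[Claim in Section 1]{NC} Consider a minimal configuration in
general position in which every curve has intersections. If every line has gaps
on both sides, then the weight 1 on all the arcs is strict. Otherwise some $c_i$
is homotopic to a polygonal curve that has corners and has as many arcs as $c_i$.
\end{itemize}

The difficulty in Theorem \ref{unit} is that the curves added to create some gaps
may cut across others. We will obtain the new curves by smoothing crossings of
auxiliary curves, so that the gaps appear at the smoothed points, where nothing
else passes.

Orient the curves of a minimal configuration $C$, giving the same direction to
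homotopic curves. A \emph{bundle} is a maximal family of lines of $C$ at bounded
distance from each other.

\begin{lem}\label{ramps}
One can extend $C$ to a minimal configuration in general position by adding
oriented curves called \emph{ramps} and, unless $S$ is a torus, one more oriented
curve $m$, so that the following holds. To each bundle $A$ there correspond,
equivariantly, an open set $U_A$ containing its lines and a family of lines, the
\emph{companions} of $A$, that includes the lines of $A$, and:
\begin{itemize}
\item[\rm(a)] For the torus $U_A$ is the whole plane. Otherwise it is a strip,
whose quotient by the stabilizer of $A$ is the interior of a compact annulus. Its
edges are made of arcs of companions that are lifts of $m$ and miss $U_A$. The
strip is to the right of these lines along one edge and to their left along the
other.
\item[\rm(b)] Among the companions there are two lifts of ramps that cross $U_A$,
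and the lines of $A$, in opposite directions.
\item[\rm(c)] A line of $C$ or of $m$ that meets $U_A$ and is not in $A$ is not a
companion of $A$, and all its crossings with companions of $A$ have the same
sign.
\item[\rm(d)] If $A\ne B$ and $U_A$ meets $U_B$, then $A$ and $B$ have no common
companion, and all the crossings in $\overline{U_A}$ of a companion of $A$ with a
companion of $B$ have the same sign.
\end{itemize}
\end{lem}

\begin{proof}
By (B) and a small perturbation, we only have to choose the homotopy classes.

\medskip\noindent\textbf{Case 1}\quad\textsl{$S$ is a torus.}
For each class $v\in\mathbb Z^2$ in $C$ choose $v'$ with $\det(v,v')=1$, and add
ramps in the classes $Nv+v'$ and $Nv-v'$. The companions of the bundle of $v$ are
its own lines and the lifts of these two ramps. The signs of crossings are signs
of determinants, so (b), (c) and (d) hold for large $N$.

\medskip\noindent\textbf{Case 2}\quad\textsl{$S$ has genus at least 2.}
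Fix a hyperbolic metric. Each line has the same endpoints at infinity as a
geodesic, and by (D) two lines cross if and only if their endpoints are linked.
The geodesic of a bundle $A$ will be called its \emph{axis}, and also denoted by
$A$. The \emph{shadow} on $A$ of a line not in $A$ is the interval between the
orthogonal projections of its endpoints.

Consider a cyclic list of oriented closed geodesics in the classes of $C$, each
with a chosen entry side and exit side. Join the exit side of each one to the
entry side of the next by a geodesic arc orthogonal to both. Such arcs exist and
can be taken as long as we like: given lifts of the two geodesics, move the
second by a high power of a deck transformation with fixed points on the
appropriate sides. Fix long arcs. For large $N$, form a closed curve by
travelling forward along each geodesic of the list for a distance at least $N+2$
and then taking the arc to the next one. If its class is not primitive, use its
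primitive root.

The lifts of this curve are broken geodesics with right angles and long sides. By
the standard estimates for such paths, each one lies within a universal distance
of a geodesic, and the axes that contain its sides along $C$ are pairwise
disjoint. For each of these axes, the endpoints of the path lie on the entry and
exit sides and project within distance 1 of the ends of the corresponding side.

Distinct axes stay near each other only for a bounded length, and the connecting
arcs do not depend on $N$. So there is a constant $D$, independent of $N$, such
that a lift whose shadow on $A$ is longer than $D$ travels along $A$ in one of
the stages of the list. Its shadow then has length at least $N$ and is traversed
in the direction of $A$.

For each class in $C$ we take two ramps, each given by a list with one term: one
enters from the left and exits to the right, and the other does the opposite. For
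$m$ we take a list that contains each class twice, once entering and exiting on
the left and once on the right. Choose $D$ to work for all these curves and to
exceed the shadows of the axes on each other. Take $N$ much larger than $D$ and
than the lengths of the closed geodesics. The companions of $A$ are the lines of
$A$ and the lines whose shadow on $A$ is longer than $D$. Since the axes followed
by one broken geodesic are disjoint, \emph{crossing bundles have no common
companion}.

The lifts of $m$ that are companions of $A$ do not cross $A$. Let $U_A$ be the
component of their complement that contains the lines of $A$. There are such
lifts on both sides of $A$, and each one crosses its translate by a generator of
the stabilizer of $A$. So in the quotient annulus they separate the curves of $A$
from both ends. Also, $U_A$ lies on one side of each of these lifts, namely on
the right of those to the left of $A$, and conversely. This gives (a), and (b)
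follows from the choice of the ramps. For the rest we make two observations.

\smallskip
(i) \emph{If a line $x$ is not a companion of $A$ and does not cross $A$, then it
is separated from $A$ by a lift of $m$ that is a companion of $A$ and is disjoint
from $x$. In particular $x$ misses $\overline{U_A}$.} Indeed, the shadow of $x$
has length at most $D$, so it lies inside the shadow of a suitable translate of a
lift of $m$ that accompanies $A$ on the side of $x$.

\smallskip
(ii) \emph{If $x$ is not a companion of $A$, and crosses both $A$ and a companion
$y$ of $A$, then the two crossings have the same sign.} This is clear for $y$ in
$A$. For any other $y$, opposite signs would put the initial point of $y$ on the
forward side of $x$ and its final point on the backward side. The shadow of $y$
would then lie inside that of $x$, which is shorter.

\smallskip
Property (c) follows from (i) and (ii). For (d), suppose first that $A$ and $B$
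do not cross. By (i) they are separated by a lift $y$ of $m$ that is a companion
of $B$, so $y$ misses $U_B$. It also misses $U_A$, by definition if it is a
companion of $A$ and by (i) if it is not. So $U_A$ and $U_B$ are disjoint.

Thus under the hypothesis of (d) the bundles cross and have no common companion.
Let companions $y$ of $A$ and $y'$ of $B$ cross at a point of $\overline{U_A}$.
By (i), $y'$ crosses $A$. Using (ii) for $A$ and then for $B$ we get
\[
\operatorname{sign}(y,y')=\operatorname{sign}(A,y')=\operatorname{sign}(A,B).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{unit}]
By (B) we may assume that every essential curve has positive intersection number
with some curve of $C$. By (E) and Lemma \ref{canyon}, it is enough to extend $C$
to a minimal configuration in general position whose lines have gaps on both
sides.

Apply Lemma \ref{ramps}. For one bundle $A$ in each orbit, consider the quotient
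of $\overline{U_A}$ by the stabilizer of $A$. The lines of $A$ project to closed
curves that cut it into annuli. Let $R$ be one of these annuli. Its boundary
curves $b$ and $b'$ are coherently oriented by the companions that form them. By
(b), an arc of a ramp crosses $R$ from $b$ to $b'$ and another crosses it from
$b'$ to $b$.

Form an oriented closed curve by following the first arc, going forward along
$b'$ to the second arc, following it, and going forward along $b$ to the starting
point. Push the parts on $b$ and $b'$ slightly into $R$. Then smooth all the
double points according to the orientation, as in Seifert's algorithm. The result
is a family of disjoint oriented \emph{circles} in the interior of $R$. Place a
short \emph{bridge} across each smoothed point, and two more from generic points
of $b$ and $b'$ to the parts pushed off them. The circles and bridges form a
connected set that touches $b$ and $b'$.

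Do this in every annulus, with all the perturbations small. Let $C'$ consist of
$C$, the curve $m$ if there is one, and the projections to $S$ of the circles
that are essential in their annuli. The ramps are discarded.

\smallskip
\emph{$C'$ is minimal.} Let $z$ be a lift to $U_A$ of a circle built from $A$,
essential or not. It is embedded and misses the other such lifts and the lines of
$A$. It runs beside companions of $A$, in their direction, and turns only near
points where two of them meet. No other line passes through these points. So by
(c), the crossings of $z$ with any one line of $C$ or of $m$ are transverse and
all have the same sign. By (d), the same is true of its crossings with any one
lifted circle that comes from another bundle. All these crossings are double
points.

A line separates the plane, so consecutive crossings with it have opposite signs.
It follows that two lines of $C'$ cross at most once, and $C'$ is minimal by (D).
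It also follows that the lifts of the inessential circles, which are closed, meet
no line of $C'$.

\smallskip
\emph{$C'$ has gaps.} The interiors of the lifted bridges meet no line of $C'$
either, again by (c), (d) and general position. In each annulus $R$, list $b$,
the essential circles and $b'$ in their order across $R$. Take a path from $b$ to
$b'$ inside the union of the circles and bridges. For any two consecutive curves
of the list, some subpath joins them through the region between them. This
subpath is made of bridges and arcs of inessential circles, so it lifts to a gap.

Hence the curves of $C$ and the new circles have gaps on both sides. The gaps
that end on the two edges of a strip $U_A$ reach lifts of $m$, one from the right
and one from the left, by (a). So $m$ also has gaps on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Take the barycentric subdivision of the equilateral triangulation of the plane.
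Its vertices are lattice points, centroids and midpoints, which lie on six, three
and two straight lines respectively. In the quotient torus these straight lines
give six geodesic loops based at the image $o$ of the lattice. They leave $o$
along twelve rays, which we number counterclockwise modulo 12.

Replace each loop by two very close parallel \emph{strands}, each oriented so
that the loop is on its right. In a small disc around $o$, join the strand that
arrives along ray $j$ to the one that leaves along ray $j-7$ by a \emph{hook}
$H_j$, which goes clockwise around $o$ through slightly less than $210^\circ$.
Take the hooks to be rotations of each other, with the distance to $o$ an
increasing function of the angle from the middle of the hook.

The strand that leaves along ray $j-7$ comes back along ray $j-1$. So the strands
and hooks form a single closed curve $c$, in general position. Remove a smaller
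disc around $o$, and glue in a surface of positive genus to obtain $S$. The holed
torus is $\pi_1$-injective in $S$, so the crossings of the lines of $c$ can be
studied in the universal cover of the punctured torus. Around a lift of $o$ the
hooks are numbered by the integers, and $H_i$ crosses $H_j$ once if $0<|i-j|<7$
and is disjoint from it if $|i-j|\ge7$.

\smallskip
\emph{$c$ is a minimal configuration.} The completion of the universal cover of
the flat punctured torus is a CAT(0) space. Each line of $c$ follows a broken
line in it whose angles are $210^\circ$, which is therefore a geodesic. Two of
these geodesics meet in a connected set. If that set is a point, the two lines
cross at most once. Otherwise it is a single segment between lifts of $o$. The
two lines then run along its two sides and end in hooks whose numbers differ by
7, so they do not cross. Now (D) applies.

\smallskip
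\emph{$c$ has no gap on its left.} We must show that if a complementary region is
on the left of one of the lines that bound it, then this line crosses all the
others. This is clear for triangles. These include the \emph{large triangles}
that come from the barycentric subdivision and the six small ones around each
centroid. The central regions at the midpoints, centroids and lattice points are
on the right of all their sides.

Near a lattice point, every other region lies outside a string of consecutive
hooks $H_{i+1},\dots,H_{j-1}$, and its sides there are among $H_i$, $H_{i+1}$,
$H_{j-1}$ and $H_j$. If $j-i\le6$ the region is bounded by these hooks alone, and
they cross pairwise. If $j-i=8$ we are in the corner of a large triangle. If
$j-i=7$ we are at the end of a \emph{corridor}, the thin region between the two
strands along an edge $e$ of the subdivision. So only the corridors remain.

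A corridor is on the right of its two long sides. It is closed off by the strands
that carry the other sides of the two large triangles adjacent to $e$. Each
closing strand crosses both long sides. The two at the same end of $e$ cross each
other, unless that end is a midpoint, where they coincide. The two that belong to
the same large triangle also cross. This accounts for all pairs when $e$ ends at
a midpoint.

In the remaining case $e$ joins a vertex $P$ of a lattice triangle $PP'P''$ to
its centroid $G$. By symmetry we need only consider the strand along $PP'$ on the
side of $G$, and the strand along the median through $P'$ on the side of $P$. Let
$M$ be the midpoint of $PP'$. These strands carry the sides $P'M$ and $P'G$ of
the large triangle $P'MG$, so their lines cross near $P'$.

\smallskip
By (E), $c$ is homotopic to a polygonal curve with corners and with the same
number of arcs. If all the arcs have equal lengths, rounding a corner gives a
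curve homotopic to $c$ and shorter than $c$.
\end{proof}

\begin{ques}
Corollary \ref{sharp} has the best constant, but we do not know this for Theorem
\ref{main}. Can $\frac\pi2$ be replaced by a smaller number? Does Theorem
\ref{unit} hold for nonorientable surfaces?
\end{ques}

\end{document}
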